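\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\dloc}{\delta_{\mathrm{loc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Proof of the Linear Dependence on Boundary Type for Local
Gromov Hyperbolicity of the Kobayashi Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
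\maketitle

\begin{abstract}
Let \(\mathfrak H(M)\) be the supremum, over all dimensions, of the local
Gromov hyperbolicity constants of the Kobayashi distance at smooth, locally
convex boundary points of D'Angelo type at most \(M\). Lou, Qiao, Wang, and
Zhong proved that \(\frac{\log2}{2}M\le\mathfrak H(M)<36M\) for even \(M\).
We give a short proof, which yields
\[
\frac{\log2}{2}M\le\mathfrak H(M)<4M.
\]
Both bounds come from one integral estimate along an almost shortest curve.
For the upper bound, the whole curve is translated into the domain by a
constant vector.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:introduction}

The Kobayashi distance \(K_\Omega\) of a domain \(\Omega\subset\C^n\)
extends the Poincar\'e distance to several variables. Whether it remains
negatively curved in the coarse sense of Gromov depends on the boundary.
Balogh and Bonk \cite{BaloghBonk} showed that it does when \(\Omega\) is
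bounded and strongly pseudoconvex. Among smoothly bounded convex domains,
Zimmer \cite{Zimmer} identified finite D'Angelo type as the exact condition.
Other proofs that finite type suffices were given by H.~Wang \cite{Wang},
through a distance formula, by T.~Wang and Zimmer \cite{WangZimmer}, through
a linear isoperimetric inequality, and by Guo and H.~Wang \cite{GuoWang},
through uniform spaces. The constants in these results depend on the domain.

Lou, Qiao, Wang, and Zhong \cite{LQWZ} discovered that near a boundary
point the type alone controls the constant. For a Kobayashi hyperbolic
domain \(\Omega\) and \(p\in\partial\Omega\), they set
\[
\dloc(\Omega,p)=\inf_{V\ni p}
\delta\bigl(\Omega\cap V,\,K_\Omega|_{\Omega\cap V}\bigr).
\]
Here \(V\) runs through the Euclidean neighborhoods of \(p\), and \(\delta\)
is the four-point constant recalled in Subsection~\ref{sub:constants}. Let
\(\mathfrak H(M)\) be the supremum of \(\dloc(\Omega,p)\) over all
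\(n\ge2\) and all such pairs with the following properties: the intersection
of \(\Omega\) with some neighborhood of \(p\) is convex, \(\partial\Omega\)
is smooth near \(p\), and the type at \(p\) is at most \(M\). With \(36M\)
in place of \(4M\), the next statement is their main theorem
\cite[Theorem~1.1]{LQWZ}.

\begin{theorem}\label{thm:growth}
If \(M\ge2\) is even, then
\[
\frac{\log2}{2}M\le\mathfrak H(M)<4M.
\]
The lower bound holds in each fixed dimension \(n\ge2\).
\end{theorem}

A standard localization reduces the upper bound to the convex case.

\begin{theorem}\label{thm:upper}
Let \(\Omega\subset\C^n\) be a Kobayashi hyperbolic convex domain, bounded
or not, and let \(M\ge2\) be an integer. If \(\partial\Omega\) is smooth
near \(p\) and of type at most \(M\) at \(p\), then
\[
\dloc(\Omega,p)\le(1+\log8)M+\log4.
\]
\end{theorem}

For the lower bound we keep the tube domains of \cite{LQWZ}, but use a
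different argument.

\begin{theorem}\label{thm:lower}
For \(n\ge2\) and even \(M\ge2\), the smooth convex domain
\[
\mathcal T=\Bigl\{z\in\C^n:\Re z_1>\sum_{j=2}^n(\Re z_j)^M\Bigr\}
\]
is Kobayashi hyperbolic, has type at most \(M\) at \(0\), and satisfies
\(\dloc(\mathcal T,0)\ge\frac{\log2}{2}M\).
\end{theorem}

Most of the work in \cite{LQWZ} goes into building a boundary quasi-distance
and comparing \(K_\Omega\) with an expression in it. This takes an engulfing
property, Frink's metrization, chains of bounded length, and a weighted
count of exit times. We neither use nor reprove that comparison. Instead,
with \(h\) the height above the boundary in the direction of the inner
normal \(\nu\) at \(p\), we define
\[
\rho(x,y)=\sqrt{h(x)h(y)}\,e^{K_\Omega(x,y)}.
\]
Along a geodesic from \(x\) to \(y\), parametrized by arclength \(s\), the
height is at most \(\rho(x,y)e^{-2|s-s_0|}\) for some \(s_0\). Translation by
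\(t\nu\) multiplies the metric at height \(h\) by at most \(4(h/t)^{1/M}\).
Integrating, we get
\[
K_\Omega(x+t\nu,y+t\nu)\le4M\bigl(\rho(x,y)/t\bigr)^{1/M}.
\]
The triangle inequality for translated points then shows that \(\rho\)
satisfies the ultrametric inequality up to the factor \(4(8e)^M\), which
gives Theorem~\ref{thm:upper}. The same integral bounds \(|x-y|\) by a
multiple of \(\rho(x,y)^{1/M}\). Together with a doubling argument, this
gives Theorem~\ref{thm:lower}, without the extremal discs and the asymptotic
analysis on a real slice used in \cite{LQWZ}.

Several ingredients are borrowed. Applying Chebyshev's inequality to Taylor
polynomials on complex lines is an idea of \cite{LQWZ}, where translation in
a fixed direction and interior tangent balls are also used to bound
\(K_\Omega\) from above. That a power-law expansion of the metric toward the
boundary forces hyperbolicity is the principle of \cite{WangZimmer}. Guo and
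Wang \cite{GuoWang} push curves inward and weight the Kobayashi length by a
power of the boundary distance, in the spirit of \cite{BHK}. Integrating an
exponentially decaying height along almost geodesics is familiar from
visibility arguments \cite{BharaliZimmer}. The final passage from a
quasi-distance to the four-point condition is that of
\cite{BonkSchramm,BaloghBonk}. Our contribution is to apply the translation
estimate to \(\rho\) itself, so that no model for \(K_\Omega\) and no general
hyperbolicity criterion is needed.

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} fixes coordinates and states the results we
quote, all of which are also used in \cite{LQWZ}.
Section~\ref{sec:infinitesimal} estimates the infinitesimal metric.
Theorem~\ref{thm:upper} is proved in Section~\ref{sec:distance}, and
Theorems~\ref{thm:lower} and~\ref{thm:growth} in Section~\ref{sec:optimal}.
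Section~\ref{sec:application}, which is not needed for these theorems,
derives a sharp bound for the asymptotic upper curvature.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation}

We write \(\D\) for the unit disc, \(\HH\) for the right half-plane, and
\(B(z,r)\) for Euclidean balls. For \(z\in\Omega\) and a unit vector \(v\),
the Euclidean distance from \(z\) to \((z+\C v)\setminus\Omega\) is denoted
by \(\delta_\Omega(z;v)\). For a function \(F\) of \(\zeta\in\C\), put
\(\|F\|_r=\max_{|\zeta|\le r}|F(\zeta)|\).

\subsection{The Kobayashi metric}

The Kobayashi--Royden metric \(k_\Omega\) is normalized by
\(k_\HH(z;v)=|v|/(2\Re z)\). Holomorphic maps do not increase \(k\) or
\(K\). By Royden's theorem \cite{Royden}, \(K_\Omega(x,y)\) is the infimum
of the \(k_\Omega\)-lengths of the piecewise \(C^1\) curves from \(x\) to
\(y\). On a convex domain, Graham's estimate \cite[Theorem~5]{Graham} reads
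\begin{equation}\label{eq:graham}
\frac1{2\delta_\Omega(z;v)}\le k_\Omega(z;v)\le\frac1{\delta_\Omega(z;v)},
\qquad |v|=1.
\end{equation}
On a disc \(\Delta=\{|\zeta-\zeta_0|<\sigma\}\), the Poincar\'e distance is
given by
\begin{equation}\label{eq:disc}
\cosh K_\Delta(\zeta,\xi)=
\frac{|\sigma^2-(\zeta-\zeta_0)\overline{(\xi-\zeta_0)}|}
{\sqrt{(\sigma^2-|\zeta-\zeta_0|^2)(\sigma^2-|\xi-\zeta_0|^2)}}.
\end{equation}

\subsection{Finite type}

Let \(h\) be a smooth local defining function for \(\partial\Omega\) at
\(p\). The point \(p\) has \emph{type at most \(M\)} if
\(\ord_0(h\circ\phi)\le M\ord_0(\phi-p)\) for every nonconstant holomorphic
germ \(\phi:(\C,0)\to(\C^n,p)\).

The type will enter through polynomials of degree at most \(M\). If such a
real polynomial in one variable is bounded in modulus by \(1\) on
\([-1,1]\), then its modulus at \(A\ge1\) is at most
\(T_M(A)\le\frac12(2A)^M\), where \(T_M\) is the Chebyshev polynomial
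\cite{Rivlin}. Restricting to real lines through the origin, we obtain
\begin{equation}\label{eq:chebyshev}
\|P\|_R\le\tfrac12(2R/r)^M\|P\|_r,\qquad 0<r\le R,
\end{equation}
for every real polynomial \(P\) of degree at most \(M\) in
\(\Re\zeta,\Im\zeta\).

The following special case of a theorem of Nikolov and Thomas is used only
once, to pass from convex to locally convex domains.

\begin{theorem}[{\cite[Theorem~1.1]{NikolovThomas}}]\label{thm:localization}
Let \(\Omega\subset\C^n\) be a domain that is smooth and convex near a
boundary point \(p\) of type at most \(M\). For every sufficiently small
ball \(B\) centered at \(p\), there is \(C'>0\) such that
\[
0\le K_{\Omega\cap B}(x,y)-K_\Omega(x,y)\le C'|x-y|^{1/M}
\]
for all \(x,y\in\Omega\) close enough to \(p\).
\end{theorem}

\subsection{Hyperbolicity constants}\label{sub:constants}

As in \cite{LQWZ}, a metric space \((Y,d)\) is \emph{\(\delta\)-hyperbolic}
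if the distances \(d_{ij}=d(x_i,x_j)\) among any four of its points satisfy
\begin{equation}\label{eq:four-point}
d_{12}+d_{34}\le\max\{d_{13}+d_{24},\,d_{14}+d_{23}\}+2\delta.
\end{equation}
The infimum of these \(\delta\ge0\) is \(\delta(Y,d)\).

\subsection{The height function}

From here to the end of Section~\ref{sec:distance}, let \(\Omega,p,M\) be as
in Theorem~\ref{thm:upper}, and write \(K=K_\Omega\), \(k=k_\Omega\). After a
translation, a unitary map, and a dilation, we have \(p=0\), the inner normal
at \(p\) is \(\nu=(1,0,\ldots,0)\), and \(\Omega\) is given in \(B(0,3)\) by
\(h>0\), where
\[
h(z)=\Re z_1-\varphi(\Im z_1,z_2,\ldots,z_n)
\]
and \(\varphi\) is smooth and convex with \(\varphi(0)=0\),
\(\dd\varphi_0=0\). Thus \(h\) is concave and \(h(z+t\nu)=h(z)+t\) for real
\(t\). Put
\[
X=\Omega\cap B(0,\eps).
\]
Each statement below holds for all sufficiently small \(\eps\in(0,1/2)\),
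and we fix one \(\eps\) that works for all of them. The constants
\(\eps,c,r_0,A,C\) may depend on \(\Omega,p,M\).

The first lemma is the usual supporting half-space estimate.

\begin{lemma}\label{lem:height}
If \(z,w\in X\), then \(h(w)\le h(z)e^{2K(z,w)}\).
\end{lemma}

\begin{proof}
Let \(\ell\) be a complex affine function with
\(\Re\ell(u)=h(z)+\dd h_z(u-z)\). The hyperplane \(\{\Re\ell=0\}\) is
tangent to \(\partial\Omega\) at \(z-h(z)\nu\), so
\(\ell(\Omega)\subset\HH\) by convexity. Since \(h\) is concave,
\(h(w)\le\Re\ell(w)\). Hence
\[
K(z,w)\ge K_\HH(\ell(z),\ell(w))
\ge\frac12\log\frac{\Re\ell(w)}{\Re\ell(z)}
\ge\frac12\log\frac{h(w)}{h(z)}.\qedhere
\]
\end{proof}

\section{The infinitesimal metric near convex finite-type boundary points}
\label{sec:infinitesimal}

We first transfer \eqref{eq:chebyshev} from polynomials to the height
function, following \cite{LQWZ}. This is the only step in the proof of
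Theorem~\ref{thm:upper} that uses the type.

\begin{lemma}\label{lem:growth}
There are \(c>0\) and \(r_0\in(0,1]\) such that, for \(z\in X\) and
\(|v|=1\), the function \(F(\zeta)=h(z)-h(z+\zeta v)\) satisfies
\[
\|F\|_r\ge cr^M,\qquad \|F\|_R\le(2R/r)^M\|F\|_r,
\qquad 0<r\le R\le r_0.
\]
\end{lemma}

\begin{proof}
Let \(P\) be the Taylor polynomial of \(F\) at \(0\) of degree \(M\). When
\(z=0\), the type assumption gives \(P\ne0\) for every unit vector \(v\). By
continuity and compactness of the unit sphere, \(\|P\|_1\ge c_1>0\) for all
\(z\) near \(0\) and all such \(v\). Then \eqref{eq:chebyshev} gives
\(\|P\|_r\ge2c_1(r/2)^M\) for \(r\le1\). On the other hand,
\(\|F-P\|_r=O(r^{M+1})\), uniformly in \(z\) and \(v\). So there is \(r_0\),
independent of \(z\) and \(v\), with
\[
\tfrac23\|P\|_r\le\|F\|_r\le\tfrac43\|P\|_r,\qquad 0<r\le r_0.
\]
The first claim follows at once, and the second from \eqref{eq:chebyshev}.
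\end{proof}

\begin{proposition}\label{prop:metric}
There is \(C>0\) such that, for \(z\in X\), \(v\in\C^n\), and
\(0<t\le\eps\),
\begin{align}
|v|&\le C\,h(z)^{1/M}k(z;v),\label{eq:euclidean}\\
k(z+t\nu;v)&\le4t^{-1/M}h(z)^{1/M}k(z;v).\label{eq:contraction}
\end{align}
\end{proposition}

\begin{proof}
We may assume that \(|v|=1\) and that \(h+\eps<cr_0^M\) on \(X\). The
function \(F\) of Lemma~\ref{lem:growth} is convex and vanishes at \(0\).
Hence \(-F(\zeta)\le F(-\zeta)\), and \(F\) and \(|F|\) have the same
maximum on each disc centered at \(0\). For \(0\le t\le\eps\) and
\(|\zeta|\le r_0\), we have
\[
z+t\nu+\zeta v\in\Omega\iff F(\zeta)<h(z)+t.
\]
Since \(\|F\|_{r_0}>h(z)+t\), the radii \(r=\delta_\Omega(z;v)\) and
\(R=\delta_\Omega(z+t\nu;v)\) satisfy
\[
0<r\le R\le r_0,\qquad \|F\|_r=h(z),\qquad \|F\|_R=h(z)+t.
\]
Lemma~\ref{lem:growth} now gives
\[
1\le\Bigl(\frac{h(z)}c\Bigr)^{1/M}\frac1r,
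\qquad
\frac1R\le2\Bigl(\frac{h(z)}t\Bigr)^{1/M}\frac1r.
\]
It remains to insert \(1/r\le2k(z;v)\) and \(k(z+t\nu;v)\le1/R\) from
\eqref{eq:graham}.
\end{proof}

\section{Distance estimates and local Gromov hyperbolicity}
\label{sec:distance}

For \(x,y\in X\), set
\[
\rho(x,y)=\sqrt{h(x)h(y)}\,e^{K(x,y)}.
\]
This function is symmetric, and Lemma~\ref{lem:height} says that
\begin{equation}\label{eq:rho-height}
\rho(x,y)\ge\max\{h(x),h(y)\}.
\end{equation}

\subsection{Lower bounds by translating a curve}

The next proposition is the main step.

\begin{proposition}\label{prop:translation}
Let \(x,y\in\Omega\cap B(0,\eps/2)\) satisfy \(CM\rho(x,y)^{1/M}<\eps/2\),
and let \(0<t\le\eps\). Then
\begin{align}
|x-y|&\le CM\rho(x,y)^{1/M},\label{eq:separation}\\
K(x+t\nu,y+t\nu)&\le4M\bigl(\rho(x,y)/t\bigr)^{1/M}.\label{eq:translation}
\end{align}
\end{proposition}

\begin{proof}
Join \(x\) to \(y\) by a piecewise \(C^1\) curve \(\gamma:[0,1]\to\Omega\)
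whose Kobayashi length \(L\) is so close to \(K(x,y)\) that
\(S=\sqrt{h(x)h(y)}\,e^L\) satisfies \(CMS^{1/M}<\eps/2\). Let
\(s=s(\theta)\) be the length of \(\gamma|_{[0,\theta]}\), so that
\(\dd s=k(\gamma;\gamma')\dd\theta\), and put \(s_0=\frac12\log(S/h(x))\).
Whenever \(\gamma(\theta)\in X\), Lemma~\ref{lem:height}, applied from both
endpoints, gives
\[
h(\gamma(\theta))\le\min\bigl\{h(x)e^{2s},\,h(y)e^{2(L-s)}\bigr\}
=Se^{-2|s-s_0|}.
\]
Therefore
\begin{equation}\label{eq:integral}
\int_{\gamma^{-1}(X)}h(\gamma)^{1/M}k(\gamma;\gamma')\dd\theta
\le S^{1/M}\int_\R e^{-2|s-s_0|/M}\dd s=MS^{1/M}.
\end{equation}
By \eqref{eq:euclidean}, the part of \(\gamma\) in \(X\) has Euclidean
length at most \(CMS^{1/M}<\eps/2\). Since \(|x|<\eps/2\), the curve never
leaves \(X\), and \(|x-y|\le CMS^{1/M}\). The translate \(\gamma+t\nu\) thus
lies in \(\Omega\). By \eqref{eq:contraction} and \eqref{eq:integral}, its
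Kobayashi length is at most \(4M(S/t)^{1/M}\). Now let \(L\to K(x,y)\).
\end{proof}

\subsection{Upper bound by inscribed discs}

\begin{lemma}\label{lem:vertical}
If \(x,y\in X\) and \(4\max\{h(x),h(y)\}\le t\le\eps\), then
\begin{equation}\label{eq:return}
\rho(x,y)\le4t\,e^{K(x+t\nu,y+t\nu)}.
\end{equation}
In particular, \(\rho(x,y)\to0\) as \(x,y\to0\) in \(\Omega\).
\end{lemma}

\begin{proof}
Let \(z\in\{x,y\}\) and \(b=2\,\partial h/\partial z_1(z)\). Then
\(\Re b=1\), and \(b\to1\) as \(z\to0\). By Taylor's formula there is
\(A\ge3\), independent of \(z\) and \(\eps\), such that
\[
h(z+\zeta\nu)\ge q(\zeta):=h(z)+\Re(b\zeta)-A|\zeta|^2,
\qquad|\zeta|\le1.
\]
For small \(\eps\) we have \(h(z)\le1\), \(|b|\le\frac54\), and
\(A\eps\le\frac15\). The set \(\Delta=\{q>0\}\) is then a disc with center
\(\bar b/(2A)\) contained in \(\D\), so \(z+\Delta\nu\subset\Omega\). It
contains \(0\) and \(t\), because \(q(0)=h(z)\) and \(q(t)\ge\frac45t\).
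Formula \eqref{eq:disc} gives
\[
e^{K(z,z+t\nu)}\le2\cosh K_\Delta(t,0)
=\frac{|2h(z)+bt|}{\sqrt{q(0)q(t)}}
\le\frac{\frac74t}{\sqrt{\frac45h(z)t}}
\le2\sqrt{\frac t{h(z)}}.
\]
The triangle inequality along \(x,\ x+t\nu,\ y+t\nu,\ y\) yields
\eqref{eq:return}.

If \(t\) is fixed and \(x,y\to0\), then \(x+t\nu\) and \(y+t\nu\) both tend
to the interior point \(t\nu\). Hence \(\limsup\rho(x,y)\le4t\), and \(t\)
can be taken arbitrarily small.
\end{proof}

\subsection{The four-point inequality}

By Lemma~\ref{lem:vertical}, there is a neighborhood
\(V\subset B(0,\eps/2)\) of \(0\) such that
\begin{equation}\label{eq:V}
CM\rho(x,y)^{1/M}<\eps/2,\qquad 8^M\rho(x,y)\le\eps,
\qquad x,y\in\Omega\cap V.
\end{equation}
In particular, Proposition~\ref{prop:translation} applies to all pairs in
\(\Omega\cap V\).

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given \(x,y,z\in\Omega\cap V\), take \(t=8^M\max\{\rho(x,y),\rho(y,z)\}\).
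By \eqref{eq:rho-height} and \eqref{eq:V}, we have
\(4\max\{h(x),h(z)\}\le t\le\eps\). Two applications of
\eqref{eq:translation} give
\[
K(x+t\nu,z+t\nu)\le K(x+t\nu,y+t\nu)+K(y+t\nu,z+t\nu)
\le\frac M2+\frac M2=M.
\]
So \eqref{eq:return} gives
\begin{equation}\label{eq:ultrametric}
\rho(x,z)\le Q\max\{\rho(x,y),\rho(y,z)\},\qquad Q=4(8e)^M.
\end{equation}

Now let \(x_1,\ldots,x_4\in\Omega\cap V\) and \(\rho_{ij}=\rho(x_i,x_j)\).
We claim that
\[
\rho_{12}\rho_{34}\le Q^2\max\{\rho_{13}\rho_{24},\,\rho_{14}\rho_{23}\}.
\]
By symmetry, we may assume that \(\rho_{13}\) is the least of the four
numbers on the right. Then \eqref{eq:ultrametric} gives
\(\rho_{12}\le Q\rho_{23}\) and \(\rho_{34}\le Q\rho_{14}\), which proves
the claim. Each of the three products contains the factor
\(\prod_ih(x_i)^{1/2}\). Cancelling it and taking logarithms, we obtain
\eqref{eq:four-point} for \(K\) with
\(\delta=\log Q=(1+\log8)M+\log4\).
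\end{proof}

\section{Optimality of linear growth}\label{sec:optimal}

On the tube \(\mathcal T\), the four-point condition shows that doubling a
small horizontal displacement adds at most about \(2\delta\) to the distance.
By \eqref{eq:separation}, it adds at least \(M\log2\) on average.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here \(h(z)=\Re z_1-\sum_{j\ge2}(\Re z_j)^M\). Since \(u\le1+u^M\) for real
\(u\), the injective map \(z\mapsto(z_1,1+z_1-z_2,\ldots,1+z_1-z_n)\) sends
\(\mathcal T\) into \(\HH^n\). Thus \(\mathcal T\) is Kobayashi hyperbolic.
To check the type, let \(\phi\) be a holomorphic germ through \(0\) of order
\(l\). If \(\phi_1\) has order \(l\), then so does \(h\circ\phi\). Otherwise
some \(\phi_j\) with \(j\ge2\) has order \(l\). As \(\Re\phi_1\) has mean
zero on small circles \(|\zeta|=r\), the mean of \(-h\circ\phi\) on them is
at least a positive multiple of \(r^{Ml}\). In both cases
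\(\ord_0(h\circ\phi)\le Ml\).

The results of Section~\ref{sec:distance} therefore apply to
\(\Omega=\mathcal T\). Fix \(\delta>\dloc(\mathcal T,0)\), a ball
\(W\subset V\) centered at \(0\) such that \(\mathcal T\cap W\) is
\(\delta\)-hyperbolic, a point \(o\in\mathcal T\cap W\), and \(\eta>0\). The
translations \(\tau_s(z)=z+(0,is,0,\ldots,0)\), \(s\in\R\), are
automorphisms of \(\mathcal T\). Choose \(a>0\), smaller than the radius of
\(W\), such that \(K(o,\tau_so)\le\eta\) for \(|s|\le a\). For a large
integer \(j\), put \(a_j=2^{-j}a\) and
\[
x_s=\bigl((2a_j)^M,is,0,\ldots,0\bigr)\in\mathcal T\cap W,
\qquad f(s)=K(x_0,x_s),\qquad |s|\le a.
\]

Let \(0<s\le a/2\). Translation invariance gives \(K(x_{-s},x_s)=f(2s)\),
\(K(x_{\pm s},x_0)=f(s)\), and
\[
K(x_{\pm s},o)\le K(x_{\pm s},\tau_{\pm s}o)+\eta=K(x_0,o)+\eta.
\]
Applying \eqref{eq:four-point} to \(x_{-s},x_s,x_0,o\) and cancelling
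\(K(x_0,o)\), we obtain
\[
f(2s)\le f(s)+2\delta+\eta.
\]
The map \(\zeta\mapsto((2a_j)^M,2a_j\zeta,0,\ldots,0)\) sends \(\D\) into
\(\mathcal T\), so \(f(a_j)\le K_\D(0,i/2)<1\). After \(j\) doublings,
\[
f(a)\le1+j(2\delta+\eta).
\]
On the other hand, \eqref{eq:separation} for the pair \(x_0,x_a\) reads
\(a\le2CMa_je^{f(a)/M}\), that is,
\[
f(a)\ge jM\log2-M\log(2CM).
\]
Dividing by \(j\) and letting \(j\to\infty\) gives
\(2\delta+\eta\ge M\log2\). Finally, let \(\eta\to0\) and
\(\delta\to\dloc(\mathcal T,0)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Theorem~\ref{thm:lower} gives the lower bound in every dimension \(n\ge2\).
For the upper bound we localize as in \cite{LQWZ}. Let \((\Omega,p)\) be a
pair from the definition of \(\mathfrak H(M)\). For a small ball \(B\)
centered at \(p\), the domain \(\Omega\cap B\) is bounded and convex. By
Theorem~\ref{thm:localization}, \(K_{\Omega\cap B}(x,y)-K_\Omega(x,y)\to0\)
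as \(x,y\to p\), so \eqref{eq:four-point} shows that
\(\dloc(\Omega,p)=\dloc(\Omega\cap B,p)\). Theorem~\ref{thm:upper} and
\(M\ge2\) now give
\[
\mathfrak H(M)\le(1+\log8)M+\log4<3.1M+1.4<4M.\qedhere
\]
\end{proof}

\section{An application to asymptotic upper curvature}
\label{sec:application}

Write \((x\mid y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))\). For \(\kappa<0\), Bonk
and Foertsch \cite{BonkFoertsch} call a metric space an
\(\mathrm{AC}_u(\kappa)\)-space if there are a point \(o\) and a constant
\(c'\) such that every finite chain \(y_0,\ldots,y_N\) satisfies
\[
(y_0\mid y_N)_o\ge\min_i(y_{i-1}\mid y_i)_o
-\frac{\log N}{\sqrt{-\kappa}}-c'.
\]
In \cite{LQWZ} this is obtained near \(p\) with
\(\kappa=-(\log2/(36M))^2\). Translating a whole chain gives the best
possible value.

\begin{corollary}
In the setting of Theorem~\ref{thm:upper}, with \(V\) as in \eqref{eq:V},
the space \((\Omega\cap V,K_\Omega)\) is an
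\(\mathrm{AC}_u(-4/M^2)\)-space. For \((\mathcal T,0)\), no smaller
\(\kappa\) works on any neighborhood of \(0\) contained in \(V\).
\end{corollary}

\begin{proof}
For \(o,x\in\Omega\cap V\) we have \(h(o)\le\rho(x,o)\le\eps\). So, for
fixed \(o\) and uniformly in \(x,y\in\Omega\cap V\),
\begin{equation}\label{eq:product}
(x\mid y)_o=\frac12\log\frac{\rho(x,o)\rho(y,o)}{h(o)\rho(x,y)}
=-\frac12\log\rho(x,y)+O(1).
\end{equation}
Given a chain, put \(t=(4N)^M\max_i\rho(y_{i-1},y_i)\). If \(t\le\eps\),
then \eqref{eq:translation} gives \(K(y_{i-1}+t\nu,y_i+t\nu)\le M/N\) for
each \(i\), and \eqref{eq:return} gives \(\rho(y_0,y_N)\le4e^Mt\). If
\(t>\eps\), the last inequality follows from \eqref{eq:V}. By
\eqref{eq:product}, it is the required condition with
\(1/\sqrt{-\kappa}=M/2\).

In \(\mathcal T\), take \(N=2^j\) and \(y_i=x_{ia_j}\), in the notation of
Section~\ref{sec:optimal}, with \(a\) small and fixed. Then
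\(\rho(y_{i-1},y_i)\le e\,(2a/N)^M\), whereas
\(\rho(y_0,y_N)\ge(a/(CM))^M\) by \eqref{eq:separation}. As \(j\to\infty\),
\eqref{eq:product} forces \(1/\sqrt{-\kappa}\ge M/2\).
\end{proof}

\end{document}
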